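\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the sharp threshold for powers of Hamilton cycles in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof that $(e/n)^{1/k}$ is a sharp threshold for the binomial random graph to contain the $k$-th power of a Hamilton cycle. This was proved for $k\ge4$ by Makai, Pasch, Petrova, and Schiller, and independently for all $k\ge2$ by Zhukovskii. Our argument treats all $k\ge 2$ at once and needs no variance computation. It is a two-colour version of the minimum fragment argument of Park and Pham, in which sprinkling costs a constant factor for each component of a fragment rather than for each edge.
\end{abstract}

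\section{Introduction}
Erd\H{o}s and R\'enyi~\cite{ER} asked in 1960 when a random graph becomes Hamiltonian. In $G(n,p)$\footnote{The graph $G(n,p)$ has $n$ vertices, and its $\binom n2$ possible edges appear independently, each with probability $p$.} this happens at $p=(1+o(1))\ln n/n$~\cite{KS,Kor,Posa}, well after the expected number of Hamilton cycles has become large.

For the $k$-th power of a Hamilton cycle\footnote{Two distinct vertices are adjacent in the \emph{$k$-th power} of a cycle when they are at most $k$ steps apart along the cycle.} with $k\ge2$, the expectation is a better guide. K\"uhn and Osthus~\cite{KO} noted that a theorem of Riordan~\cite{Riordan} gives a threshold of order $n^{-1/k}$ when $k\ge3$. Kahn, Narayanan, and Park~\cite{KNP} proved the same for $k=2$, and conjectured that the leading constant in this case is $\sqrt e$. The constant was determined for $k\ge4$ by Makai, Pasch, Petrova, and Schiller~\cite{MPPS}, and independently for all $k\ge2$ by Zhukovskii~\cite{Zhu}. We give a simpler proof of these results.

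\begin{theorem}\label{thm:main}
Fix $k\ge2$ and $\varepsilon>0$, and let $p^*=(e/n)^{1/k}$. If $p\ge(1+\varepsilon)p^*$, then whp\footnote{\emph{With high probability}, that is, with probability $1-o(1)$ as $n\to\infty$.} $G(n,p)$ contains the $k$-th power of a Hamilton cycle. If $p\le(1-\varepsilon)p^*$, then whp it does not.
\end{theorem}

The proof in~\cite{MPPS} starts from Riordan's variance estimates for random graphs with a fixed number of edges. It then sorts subgraphs by their density and by the density of their completions, and bounds each class separately. Zhukovskii uses fragmentation. He derives the case $k\ge3$ from a general theorem on regular graphs that rests on a fine enumeration of subgraphs, and remarks that a second moment bound combined with Friedgut's sharp threshold theorem would also work there. His proof for $k=2$ is considerably harder: it rearranges the fragments to remove long squares of paths and takes $O(\ln\ln n)$ rounds. The proof below uses none of these results.

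\subsection{Proof strategy}
The lower bound is the usual first moment estimate, recalled in the appendix. For the upper bound, let $H$ be the $k$-th power of an $n$-cycle. Alongside the random graph we take an independent random copy $S$ of $H$. A \emph{fragment} is a set of edges of $S$ whose addition to the random graph creates some copy of $H$. We show that raising the edge probability from $p$ to $(1+\delta)p$ reduces our bound on the size of a smallest fragment by a factor of order $n^{1/3}$. After three such rounds no edge of $S$ is needed. Fragments come from the work of Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ} and of Frankston, Kahn, Narayanan, and Park~\cite{FKNP}. Arguments with boundedly many rounds appear in~\cite{EP,KNP,Spiro,Zhu}.

To show that a minimum fragment $T$ is unlikely to be large, we follow Park and Pham~\cite{PP}: we insert $T$ into the random graph, and use minimality to locate $T$ inside a copy of $H$ that depends only on the outcome. Call the old edges blue and the newly sprinkled edges red. The usual argument inserts $T$ in red, which costs a factor $(\delta p)^{-1}$ per edge when probabilities are compared. Near $p^*$, the extra factor $\delta^{-1}$ per edge is too expensive if $T$ contains powers of long paths.

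The new step is to insert \emph{one edge of each component of $T$ in red, and all other edges in blue}. With a suitable choice of $T$, the copy with the fewest red edges still contains $T$, and its few red edges show where the components of $T$ can lie. The factor $\delta^{-1}$ is now paid once per component, which is harmless. All that remains is a rough bound on one sum over connected subgraphs of $H$.

\section{Preliminaries and proof outline}
Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:main} states the two lemmas we need and deduces the upper bound from them.

\subsection{Notions and notation}\label{sec:notation}
Fix $k\ge2$ and $\varepsilon>0$. Define $\delta>0$ by $(1+\delta)^5=1+\varepsilon$, and put $q=(1+\delta)p^*$. We assume that $n$ is large. Implied constants depend only on $k$ and $\varepsilon$.

A graph $F$ is identified with its edge set, a set of pairs from $\mathbb Z_n$. Thus $|F|$ counts edges, and there are no isolated vertices. We write $V(F)$ for the vertex set, $v(F)$ for its size, and $c(F)$ for the number of components. The graph $H$ consists of the edges $\{u,u+j\}$ with $u\in\mathbb Z_n$ and $1\le j\le k$. A \emph{copy} is a graph isomorphic to $H$. For a graph $G$ and a copy $S$, let
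\[
m(G,S)=\min\{|J\setminus G| : J\text{ is a copy with }J\subset G\cup S\}.
\]
Then $m(G,S)\le kn$, and $m(G,S)=0$ exactly when $G$ contains a copy. Inside probabilities, $S$ is always the image of $H$ under a uniformly random permutation of $\mathbb Z_n$, independent of everything else.

Let $Y(F)$ be the number of \emph{embeddings} of $F$ into $H$, that is, of injections $V(F)\to\mathbb Z_n$ that send edges of $F$ to edges of $H$. The \emph{weight} of a connected graph $C$ is
\[
w(C)=q^{-|C|}\,(e/n)^{v(C)}\,Y(C).
\]
We have $n(n-1)\cdots(n-v+1)\ge(n!)^{v/n}\ge(n/e)^v$ for $v\le n$. Hence every graph $F$ satisfies
\begin{equation}\label{eq:contain}
\mathbb P(F\subset S)=\frac{Y(F)}{n(n-1)\cdots(n-v(F)+1)}\le q^{|F|}\prod_{C}w(C),
\end{equation}
where $C$ runs over the components of $F$. Finally, let $\eta$ be the total weight of all connected subgraphs of $H$ that contain the vertex $0$.

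\subsection{Proof of the main result}\label{sec:main}
The first lemma contains all the counting in $H$.

\begin{lemma}\label{lem:weight}
We have $\eta=O(n^{1/k-1})$.
\end{lemma}

The second describes one round of sprinkling.

\begin{lemma}\label{lem:round}
Let $(1+\delta)q\le p<1/(1+\delta)$ and $r,t>0$. If $B\sim G(n,p)$ and $G\sim G(n,(1+\delta)p)$, then
\[
\mathbb P\big(m(G,S)>t\big)\le\mathbb P\big(m(B,S)>r\big)+\frac{\eta}{\delta\ln(1+\delta)}\cdot\frac rt.
\]
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
For $0\le i\le3$, let $G_i\sim G(n,(1+\delta)^{i+1}q)$, and set
\[
(r_0,r_1,r_2,r_3)=(kn,\ n^{2/3},\ n^{1/3},\ 1/2).
\]
Since $k\ge2$, Lemma~\ref{lem:weight} gives $\eta=O(n^{-1/2})$. Also $r_i/r_{i+1}=O(n^{1/3})$, so Lemma~\ref{lem:round} yields
\[
\mathbb P\big(m(G_{i+1},S)>r_{i+1}\big)\le\mathbb P\big(m(G_i,S)>r_i\big)+O(n^{-1/6})\qquad(i=0,1,2).
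\]
We always have $m(G_0,S)\le r_0$. Therefore, with probability $1-O(n^{-1/6})$, the integer $m(G_3,S)$ is at most $1/2$, and so $G_3$ contains a copy. The edge probability of $G_3$ is $(1+\varepsilon)p^*$, and larger values of $p$ follow by monotonicity.
\end{proof}

\subsection{Overview of the rest of the paper}
We prove Lemma~\ref{lem:weight} in Section~\ref{sec:connected} and Lemma~\ref{lem:round} in Section~\ref{sec:fragments}. The two sections are independent of each other.

\section{Connected subgraphs}\label{sec:connected}
We measure a connected graph $C\subset H$ by its \emph{deficiency}
\[
d(C)=\sum_{u\in V(C)}\big(2k-\deg_C(u)\big)=2k\,v(C)-2|C|.
\]

\subsection{Properties of connected subgraphs}
Part (i) below is the standard exploration count of connected subgraphs. Part (ii) cuts $C$ into rigid blocks, an idea taken from the consistent partitions of~\cite{MPPS}.

\begin{lemma}\label{lem:count}
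Consider the connected graphs $C\subset H$ with $0\in V(C)$, $v(C)=s\ge2$ and $d(C)=d$.
\begin{enumerate}
\item[(i)] There are at most $\binom{2ks}{d}$ of them.
\item[(ii)] Each satisfies $Y(C)\le2n(4k)^{2d}$.
\item[(iii)] If $s<n/k$, then there are none unless $d\ge4k-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Explore $C$ by breadth-first search from $0$, breaking ties by a fixed rule. On processing a vertex $u$, write down $2k$ bits indicating which of $u\pm1,\dots,u\pm k$ are its neighbours in $C$. The resulting string has length $2ks$, has exactly $d$ zeros, and determines $C$.

(ii) Call a vertex \emph{full} if its degree in $C$ is $2k$. In $H$, two vertices at cyclic distance $j\le k$ have exactly $2k-1-j$ common neighbours. If $u$ and $u+1$ are both full, then in $C$ they are adjacent and have $2k-2$ common neighbours. Every embedding therefore sends them to consecutive vertices. By injectivity, on a run of consecutive full vertices an embedding is determined by the image of any one vertex and a choice of direction.

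Partition $V(C)$ into \emph{blocks}: the maximal runs of full vertices, and the remaining vertices as singletons. If $d=0$, then $C=H$ and there is one block. Otherwise each maximal run is followed by a vertex of $C$ that is not full, and there are at most $d$ such vertices. In either case there are at most $2d+1$ blocks. As $C$ is connected, we can order the blocks so that each one after the first is joined by an edge of $C$ to an earlier one. The first block can be embedded in at most $2n$ ways. For each later block there are at most $2k$ choices for the image of its end of the joining edge, and at most two directions.

(iii) The vertices of $C$ cut the cycle $\mathbb Z_n$ into $s$ arcs. One of them has length at least $n/s>k$, so no edge passes over it. List the vertices of $C$ in cyclic order, starting just after this arc. Each vertex then has at most $k$ earlier neighbours, and the first two span at most one edge. Thus $|C|\le1+k(s-2)$, which means that $d\ge4k-2$.
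\end{proof}

\subsection{Proof of Lemma~\ref{lem:weight}}
\begin{proof}[Proof of Lemma~\ref{lem:weight}]
Put $D=4k-2$ and $z=16k^2\sqrt q=\Theta(n^{-1/(2k)})$. If $C$ has $s$ vertices and deficiency $d$, then $|C|=ks-d/2$. Since $q^k=(1+\delta)^ke/n$, Lemma~\ref{lem:count}(ii) gives
\[
w(C)=(1+\delta)^{-ks}q^{d/2}\,Y(C)\le2n(1+\delta)^{-ks}z^d.
\]
For fixed $s$, summing over the connected $C\subset H$ with $0\in V(C)$ and $v(C)=s$, we have
\[
\sum_Cz^{d(C)}\le(2ksz)^D(1+z)^{2ks}.
\]
Indeed, for $s<n/k$ this follows from parts (i) and (iii) and the binomial theorem, because $\binom{2ks}{d}\le(2ks)^D\binom{2ks}{d-D}$ for $d\ge D$. For $s\ge n/k$ part (i) suffices, because $2ksz\ge1$. Consequently,
\[
\eta\le2nz^D\sum_{s\ge2}(2ks)^D\left(\frac{(1+z)^2}{1+\delta}\right)^{ks}.
\]
As $z\to0$, the series is $O(1)$. Hence $\eta=O(nz^D)=O(n^{1/k-1})$.
\end{proof}

\section{Minimum fragments}\label{sec:fragments}
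Fix $p$, $r$ and $t$ as in Lemma~\ref{lem:round}. A \emph{colouring} is a pair $\chi=(B,R)$ of edge-disjoint graphs, whose edges we call blue and red respectively. All other pairs of vertices are uncoloured. We write $\chi-T$ for the colouring obtained by uncolouring the edges of $T$. Given a copy $S$, we call $(\chi,S)$ \emph{bad} if
\[
m(B,S)\le r\qquad\text{and}\qquad m(B\cup R,S)>t.
\]

\subsection{Recolouring a fragment}
For each colouring $\chi$ whose coloured edges contain a copy, fix such a copy $J_\chi$ with as few red edges as possible. If $J_\chi$ exists and has at most $r$ red edges, let
\[
\mathcal T(\chi)=\{T\subset J_\chi : |T|>t\text{ and each component of }T\text{ has exactly one red edge}\}.
\]
Otherwise let $\mathcal T(\chi)=\emptyset$. Note that this family does not depend on $S$.

\begin{lemma}\label{lem:recolour}
If $(\chi,S)$ is bad, then there are a colouring $\chi'$ and a graph $T\in\mathcal T(\chi')$ such that $\chi=\chi'-T$ and $T\subset S$.
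\end{lemma}

\begin{proof}
Write $\chi=(B,R)$ and $G=B\cup R$. Call a copy $J$ \emph{admissible} if $J\subset G\cup S$ and $|J\setminus B|\le r$. There is an admissible copy because $m(B,S)\le r$. Choose one, $J$, for which $T=J\setminus G$ has as few edges as possible. Then $T\subset S$ and $|T|\ge m(G,S)>t$.

Let $A$ consist of one edge from each component of $T$, and define $\chi'=(B',R')$ by
\[
B'=B\cup(T\setminus A),\qquad R'=R\cup A.
\]
Since $T$ is disjoint from $G$, we have $\chi=\chi'-T$, and each component of $T$ has exactly one edge in $R'$. The graph $B'\cup R'=G\cup T$ contains $J$, so $J'=J_{\chi'}$ exists and satisfies $|J'\cap R'|\le|J\cap R'|$. It follows that
\[
|J'\setminus B|=|J'\cap R'|+|J'\cap(T\setminus A)|\le|J\cap R'|+|T\setminus A|=|J\setminus B|\le r.
\]
Thus $J'$ has at most $r$ edges in $R'$. It is also admissible, as $J'\subset G\cup T\subset G\cup S$. Now $J'\setminus G\subset T$, so the minimality of $T$ forces $J'\setminus G=T$. In particular $T\subset J'$, and therefore $T\in\mathcal T(\chi')$.
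\end{proof}

\subsection{Proof of Lemma~\ref{lem:round}}
\begin{proof}[Proof of Lemma~\ref{lem:round}]
Independently for each pair of vertices, colour it blue with probability $p$, colour it red with probability $\delta p$, and otherwise leave it uncoloured. Let $\mu$ be the law of the resulting colouring $\chi=(B,R)$. Then $B\sim G(n,p)$ and $B\cup R\sim G(n,(1+\delta)p)$. It therefore suffices to show that $(\chi,S)$ is bad with probability at most $b/a$, where
\[
a=t\ln(1+\delta),\qquad b=\eta r/\delta.
\]
We may assume that $b\le a$.

A graph $T\in\mathcal T(\chi')$ has $c(T)$ red edges under $\chi'$, and its other edges are blue. Hence $\mu(\chi'-T)\le\mu(\chi')\,p^{-|T|}\delta^{-c(T)}$. We apply Lemma~\ref{lem:recolour} and the union bound, and then use \eqref{eq:contain} together with $(q/p)^{|T|}\le(1+\delta)^{-t}=e^{-a}$. This gives
\begin{align*}
\mathbb P\big((\chi,S)\text{ is bad}\big)
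&\le\sum_{\chi'}\sum_{T\in\mathcal T(\chi')}\mu(\chi'-T)\,\mathbb P(T\subset S)\\
&\le e^{-a}\sum_{\chi'}\mu(\chi')\sum_{T\in\mathcal T(\chi')}\ \prod_{C}\frac{w(C)}{\delta},
\end{align*}
where $C$ runs over the components of $T$.

Fix $\chi'$ with $\mathcal T(\chi')\ne\emptyset$. A member of $\mathcal T(\chi')$ is specified by choosing, for each of the at most $r$ red edges of $J_{\chi'}$, either nothing or a connected subgraph of $J_{\chi'}$ containing that edge. At least one subgraph must be chosen. The subgraphs available at any one edge have total weight at most $\eta$, since $J_{\chi'}$ is isomorphic to the vertex-transitive graph $H$. So the inner sum is at most $(1+\eta/\delta)^r-1\le e^b-1$. Finally, $e^b-1\le\frac ba(e^a-1)$ by convexity, and thus
\[
\mathbb P\big((\chi,S)\text{ is bad}\big)\le e^{-a}(e^b-1)\le\frac ba.\qedhere
\]
\end{proof}

\appendix
\section{Appendix}
\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
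We may assume that $\varepsilon<1$. There are at most $n!$ copies, each with $kn$ edges. For $p\le(1-\varepsilon)p^*$, the union bound and Stirling's formula show that $G(n,p)$ contains one of them with probability at most
\[
n!\,p^{kn}\le n!\,(e/n)^n(1-\varepsilon)^{kn}=O(\sqrt n)\,(1-\varepsilon)^{kn}=o(1).\qedhere
\]
\end{proof}

\end{document}
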